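\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\NN}{\mathscr N}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Harnack Inequalities, Curvature and Convexity of the Boundary:
a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of F.-Y. Wang, each of the dimension-free Harnack inequalities for
a Neumann semigroup, and each of their heat kernel forms, holds exactly when
the curvature has the corresponding lower bound and the boundary is convex. We
give a short proof. Integrating the Harnack inequality along the gradient flow
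of a test function makes the curvature and the second fundamental form appear
together, in one coefficient of one Taylor expansion. The same computation
covers all powers and the logarithmic case, and no estimate of local times or
exit times is needed.
\end{abstract}

\section{Introduction}

Consider $L=\Delta+Z$ on a complete connected Riemannian manifold $M$, where
$Z$ is a $C^2$ vector field and the boundary $\partial M$ may be empty. Write
$\rho$ for the distance, $N$ for the inward unit normal, and $\dd x$ and
$\dd\sigma$ for the volume and boundary measures. The boundary is convex if
$\II(X,X):=-\ip{\nabla_XN}{X}\ge0$ for $X\in T\partial M$. Let $P_t$ be the
semigroup of the reflecting $L$-diffusion, which is allowed to explode, and let
$p_t(x,y)$ be its kernel with respect to a measure $\mu$ equivalent to $\dd x$.
Fix $K\in\R$ and put
\[
\tau=\tau(t):=\int_0^t\e^{-2Ks}\,\dd s ,
\]
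so that $\tau=(1-\e^{-2Kt})/(2K)$ if $K\neq0$. We are concerned with the
Bakry--\'Emery condition
\begin{equation}\label{C}
\Ric_Z(X,X):=\Ric(X,X)-\ip{\nabla_XZ}{X}\ge-K|X|^2,\qquad X\in TM.
\end{equation}

Wang \cite{W97,W04,W10} related \eqref{C} to the Harnack inequality with power
$\alpha>1$ and to the log-Harnack inequality,
\begin{align}
(P_tF(x))^\alpha&\le P_tF^\alpha(y)
 \exp\Big[\frac{\alpha\rho(x,y)^2}{4(\alpha-1)\tau}\Big],\qquad F\ge0,\label{H}\\
P_t\log F(x)&\le\log P_tF(y)+\frac{\rho(x,y)^2}{4\tau},\qquad F\ge1,\label{LH}
\end{align}
as well as to the heat kernel inequalities
\begin{align}
\int_Mp_t(x,z)\Big(\frac{p_t(x,z)}{p_t(y,z)}\Big)^{\frac1{\alpha-1}}\mu(\dd z)
 &\le\exp\Big[\frac{\alpha\rho(x,y)^2}{4(\alpha-1)^2\tau}\Big],\label{K}\\
\int_Mp_t(x,z)\log\frac{p_t(x,z)}{p_t(y,z)}\,\mu(\dd z)
 &\le\frac{\rho(x,y)^2}{4\tau}.\label{LK}
\end{align}
Each of these is understood for all $t>0$, all $x,y\in M$ and all bounded
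measurable $F$ in the indicated range. Our purpose is to give a simple proof of
the following result. It contains Theorems 1.1 and 1.2 of \cite{W10}, and omits
the hypothesis on the distance to $\partial M$ made in the second of them.

\begin{thm}[Wang]\label{T1}
The following are equivalent.
\begin{enumerate}
\item[$(1)$] \eqref{C} holds, and $\partial M$ is empty or convex.
\item[$(2)$] \eqref{H} holds for every $\alpha>1$.
\item[$(3)$] \eqref{H} holds for one $\alpha>1$.
\item[$(4)$] \eqref{LH} holds.
\item[$(5)$] \eqref{K} holds for every $\alpha>1$.
\item[$(6)$] \eqref{K} holds for one $\alpha>1$.
\item[$(7)$] \eqref{LK} holds.
\end{enumerate}
\end{thm}

That (1) implies (2) goes back to \cite{W97}, and is quoted in \cite{W10}. The
substance of the theorem is the return to (1), for which \cite{W10} uses three
arguments. An iteration over the powers $\alpha^n$ leads from (3) to (4). An
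expansion to order $t^2$ at an interior point gives \eqref{C}. An expansion to
order $t^{3/2}$ at a boundary point gives convexity, by means of the
asymptotics of the boundary local time proved in \cite{W09}. Arnaudon,
Thalmaier and Wang \cite{ATW14} later removed the extra hypothesis on the
boundary; see also \cite[Chapter 3]{W14}. They pass from a log-Harnack
inequality to a gradient inequality and then make the two expansions, using
estimates for exit times and for the stopped local time.

We replace all of these arguments by one formula. Let
$\NN=\{f\in C_0^\infty(M):Nf|_{\partial M}=0\}$. For $f\in\NN$ the field
$-\nabla f$ is compactly supported and tangent to $\partial M$, so it generates
a flow $(\Phi_s)_{s\in\R}$ of diffeomorphisms of $M$. Set
\begin{equation}\label{u}
u_t^a=\frac1a\log P_t\e^{af}\quad(0<a\le1),\qquad u_t^0=P_tf .
\end{equation}

\begin{thm}\label{T2}
For $f,\varphi\in\NN$ and $a\in[0,1]$, let
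\[
I_a(t)=\int_M\varphi\cdot\Big(u_t^a-\frac f2\Big)\circ\Phi_{2a\tau(t)}\,\dd x .
\]
Then $I_1(t)-I_a(t)=(1-a)B(f,\varphi)\,t^2+o(t^2)$ as $t\downarrow0$, where
\begin{align*}
B(f,\varphi)={}&\int_M\varphi\,\big\{|\Hess_f|^2+\Ric_Z(\nabla f,\nabla f)
 +K|\nabla f|^2\big\}\,\dd x\\
&+\int_{\partial M}\varphi\,\II(\nabla f,\nabla f)\,\dd\sigma .
\end{align*}
\end{thm}

By the Cauchy--Schwarz inequality along the flow, \eqref{H} gives
$I_{1/\alpha}\le I_1$ and \eqref{LH} gives $I_0\le I_1$ whenever
$\varphi\ge0$. Thus $B\ge0$, and (1) can be read off. The reason for
integrating is that the boundary contributes a term of size $t^{3/2}$ in a
layer of width $t^{1/2}$. Its total is of order $t^2$, like the contribution of
the curvature, and this total is given by Green's formula. So we need neither
the shape of the layer nor any bound on derivatives of $P_tf$ as
$t\downarrow0$.

Several ideas are borrowed. Comparing points displaced by about $-2t\nabla f$
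is Wang's choice in \cite{W10}. Kopfer and Sturm \cite[Section 5]{KS} integrate
the log-Harnack inequality to obtain a weak Bochner inequality on metric
measure spaces, and theirs is the closest argument we know. It assumes an RCD
condition from the start, which in our setting would presuppose that $L$ is
symmetric and that $\partial M$ is convex. Han \cite{Han} identified $\II$ as
the boundary part of the measure-valued Bochner formula, and deduced convexity
from its sign. What is added here is Theorem \ref{T2}, which requires no a
priori geometric bound, and the resulting direct passage from (3) or (4) to
(1). For the remaining implications we include the known short arguments.

Section 2 contains two elementary propositions on $P_t$. Theorem \ref{T1} is
deduced from Theorem \ref{T2} in Section 3. Theorem \ref{T2} is proved in
Section 4, from Proposition \ref{P1} and Bochner's formula.

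\section{Some properties of the Neumann semigroup}

We take for granted the basic properties of $P_t$, which hold without curvature
assumptions (see \cite{Ito} and \cite[Section 3.1]{W14}). The kernel $p_t$ is
positive. For $h\in C_b(M)$, the function $P_th(x)$ is continuous on
$[0,\infty)\times M$ and $C^{1,2}$ on $(0,\infty)\times M$, where
\begin{equation}\label{heat}
\partial_tP_th=LP_th,\qquad NP_th|_{\partial M}=0 .
\end{equation}
For $g\in\NN$, Dynkin's formula $P_tg-g=\int_0^tP_sLg\,\dd s$ holds. Note that
by \eqref{heat},
\begin{equation}\label{cons}
\text{if $\nabla P_t1=0$ for all $t>0$, then $P_t1=1$ for all $t>0$.}
\end{equation}

The class $\NN$ contains $C_0^\infty(M\setminus\partial M)$. For
$\xi\in C_0^\infty(\partial M)$ and small $\varepsilon>0$, it also contains
\begin{equation}\label{ext}
\xi_\varepsilon(\exp_\theta[rN]):=\xi(\theta)\,\eta(r/\varepsilon),\qquad
\theta\in\operatorname{supp}\xi,\ \ 0\le r\le\varepsilon,
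\end{equation}
extended by zero. Here $\eta:[0,\infty)\to[0,1]$ is smooth, equals $1$ near $0$
and vanishes on $[1,\infty)$. In particular, near any given point some
$\chi\in\NN$ with $0\le\chi\le1$ is identically $1$.

For $h\in C^2(M)$ and $\psi\in\NN$, define
\[
\Lambda(h,\psi)=\int_M\psi\,Lh\,\dd x+\int_{\partial M}\psi\,Nh\,\dd\sigma .
\]

\begin{prp}\label{P1}
Let $g\in\R+\NN$ and $\psi\in\NN$. As $t\downarrow0$,
\begin{gather}
P_tg=g+tLg+o(t)\quad\text{locally uniformly on }M,\label{e1}\\
\int_M\psi\,(P_tg-g-tLg)\,\dd x=\frac{t^2}2\Lambda(Lg,\psi)+o(t^2).\label{e2}
\end{gather}
\end{prp}

\begin{proof}
For $g\in\NN$, \eqref{e1} follows from Dynkin's formula and the joint
continuity of $P_sLg(x)$. It then holds for $g=1$ too: with $\chi$ as above, on
an open set where $\chi=1$ we have $L\chi=0$, so that
$0\le1-P_t1\le\chi-P_t\chi=o(t)$.

Since $N\psi=0$, Green's formula gives
\[
\Lambda(h,\psi)=\int_Mh\,\{\Delta\psi-\operatorname{div}(\psi Z)\}\,\dd x
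 -\int_{\partial M}h\,\psi\ip ZN\,\dd\sigma .
\]
Hence $|\Lambda(h,\psi)|\le C_\psi\sup_{\operatorname{supp}\psi}|h|$. By
\eqref{heat}, $Ng=0$ and \eqref{e1}, the time derivative of the left side of
\eqref{e2} is therefore
\[
\int_M\psi\,L(P_tg-g)\,\dd x=\Lambda(P_tg-g,\psi)=t\Lambda(Lg,\psi)+o(t).
\]
Integrating in $t$ gives \eqref{e2}.
\end{proof}

The second proposition is the duality observed in \cite[Proposition 2.4]{W10},
with the possibility of explosion taken into account.

\begin{prp}\label{P2}
For each $\alpha>1$, \eqref{H} is equivalent to \eqref{K}. Also, \eqref{LH} is
equivalent to \eqref{LK}, and either of these two implies $P_t1=1$.
\end{prp}

\begin{proof}
Let $\nu=p_t(y,\cdot)\mu$ and $R=p_t(x,\cdot)/p_t(y,\cdot)$, so that
$P_tF(y)=\nu(F)$ and $P_tF(x)=\nu(RF)$. Put $c=\rho(x,y)^2/(4\tau)$. Then
\eqref{H} reads $\nu(RF)\le\e^{c/(\alpha-1)}\|F\|_{L^\alpha(\nu)}$. By duality
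this means $\|R\|_{L^{\alpha/(\alpha-1)}(\nu)}\le\e^{c/(\alpha-1)}$, which is
\eqref{K}.

Next, \eqref{LH} with $F=1$ and $x=y$ gives $P_t1=1$. Under \eqref{LK},
\[
P_t1(x)-P_t1(y)=\nu(R-1)\le\nu(R\log R)\le\rho(x,y)^2/(4\tau)
\]
for all $x,y$, so $\nabla P_t1=0$ and \eqref{cons} applies. In both cases,
then, $\nu(1)=\nu(R)=1$. Integrating Young's inequality
$RG\le R\log R-R+\e^G$ with $G=\log(F/\nu(F))$ gives
$\nu(R\log F)\le\log\nu(F)+\nu(R\log R)$. Thus \eqref{LK} implies \eqref{LH}.
Conversely, let $R_n=(R\wedge n)\vee n^{-1}$. Then \eqref{LH} for $F=nR_n$
gives $\nu(R\log R_n)\le\log\nu(R_n)+c$, and \eqref{LK} follows as
$n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Proposition \ref{P2}, and since (2) implies (3), it is enough to show that
each of (3) and (4) implies (1), and that (1) implies (2) and (4). In the
notation \eqref{u}, both Harnack inequalities take the form
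\begin{equation}\label{Ha}
u_t^a(x)\le u_t^1(y)+\frac{\rho(x,y)^2}{4(1-a)\tau}
\end{equation}
for bounded measurable $f$. Indeed, for $a=1/\alpha$ this is \eqref{H} with
$F=\e^{af}$, and a general $F\ge0$ is the limit of $F+\varepsilon$. For $a=0$
it is \eqref{LH} with $F=\e^f$; the restriction $F\ge1$ is removed by scaling,
since \eqref{LH} forces $P_t1=1$.

\medskip
(a) \emph{Each of $(3)$ and $(4)$ implies $(1)$.} Suppose that \eqref{Ha} holds
for one $a\in[0,1)$. Let $f\in\NN$ and $z\in M$, and take
$x=\Phi_{2a\tau}(z)$ and $y=\Phi_{2\tau}(z)$. By the Cauchy--Schwarz
inequality,
\[
\rho(x,y)^2\le2(1-a)\tau\int_{2a\tau}^{2\tau}|\nabla f|^2(\Phi_s(z))\,\dd s
=2(1-a)\tau\,\{f(x)-f(y)\}.
\]
So \eqref{Ha} gives $(u_t^a-f/2)(x)\le(u_t^1-f/2)(y)$. Integrating against
$\varphi(z)\,\dd z$, where $0\le\varphi\in\NN$, we get $I_a(t)\le I_1(t)$. By
Theorem \ref{T2},
\begin{equation}\label{B}
B(f,\varphi)\ge0,\qquad f,\varphi\in\NN,\ \ \varphi\ge0 .
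\end{equation}

Letting $\varphi$ range over functions supported in the interior, we find
$|\Hess_f|^2+\Ric_Z(\nabla f,\nabla f)+K|\nabla f|^2\ge0$. At an interior point
we can prescribe $\nabla f=X$ and $\Hess_f=0$, by cutting off a linear function
of normal coordinates. This proves \eqref{C} in the interior, and by continuity
on $M$.

Now take $\varphi=\xi_\varepsilon$ from \eqref{ext}, with $\xi\ge0$, and let
$\varepsilon\to0$ in \eqref{B}. The volume integral tends to zero, which leaves
$\int_{\partial M}\xi\,\II(\nabla f,\nabla f)\,\dd\sigma\ge0$. Hence
$\II(\nabla f,\nabla f)\ge0$ on $\partial M$. By \eqref{ext} again, every
vector tangent to $\partial M$ is a value of $\nabla f$ for some $f\in\NN$. So
$\partial M$ is convex.

\medskip
(b) \emph{$(1)$ implies $(2)$ and $(4)$.} This part is classical; compare
\cite[Sections 5.5 and 5.6]{BGL} and \cite{ATW09}. We start from the gradient
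estimate of \cite{Q,W97} (see also \cite[Section 3.3]{W14}): under (1),
\begin{equation}\label{G}
|\nabla P_tg|\le\e^{Kt}P_t|\nabla g|,\qquad t\ge0,\ \ g\in C_b^1(M).
\end{equation}
By completeness there are cut-off functions $\chi_n\to1$ with
$\|\nabla\chi_n\|_\infty\to0$. Applying \eqref{G} to them shows that $P_t1$ is
constant in space, so $P_t1=1$ by \eqref{cons}.

Let $f\in\NN$, $b\in(0,1]$ and $g=\e^{bf}$. Apply It\^o's formula to the
bounded function $P_{t-s}g\log P_{t-s}g$ along the diffusion; by \eqref{heat}
there is no boundary term. Using then the Cauchy--Schwarz inequality and
\eqref{G}, we obtain
\begin{align*}
P_t(g\log g)-P_tg\log P_tg
&=\int_0^tP_s\frac{|\nabla P_{t-s}g|^2}{P_{t-s}g}\,\dd s\\
&\ge\int_0^t\frac{(P_s|\nabla P_{t-s}g|)^2}{P_tg}\,\dd s
\ge\tau\,\frac{|\nabla P_tg|^2}{P_tg}.
\end{align*}
Divided by $b^2P_tg$, this says $\partial_bu_t^b\ge\tau|\nabla u_t^b|^2$. Here
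$u_t^b(x)$ is $C^1$ in $(b,x)$, because $P_t$ is bounded on $C_b^1(M)$. Let
$0<a<1$, and let $\gamma:[a,1]\to M$ be a piecewise smooth curve from $x$ to
$y$, of length $\ell$ and constant speed. Then
\[
\frac{\dd}{\dd b}u_t^b(\gamma_b)
\ge\tau|\nabla u_t^b|^2(\gamma_b)-\frac{\ell}{1-a}|\nabla u_t^b|(\gamma_b)
\ge-\frac{\ell^2}{4(1-a)^2\tau}.
\]
Integrating over $[a,1]$ and letting $\ell\downarrow\rho(x,y)$ gives
\eqref{Ha}. Since $P_t1=1$, the case $a=0$ follows as $a\downarrow0$. Finally,
every bounded measurable $f$ is an a.e.\ limit of a uniformly bounded sequence
in $\NN$, so \eqref{Ha} extends to such $f$ by dominated convergence. \qed

\section{Proof of Theorem \ref{T2}}

Fix $a\in[0,1]$. Write $D=\ip{\nabla f}{\nabla\,\cdot\,}$ and
\[
\Gamma=|\nabla f|^2=Df,\qquad h=Lf+a\Gamma\in C_0^2(M),\qquad r_t=u_t^a-f-th .
\]
All pointwise error terms below are locally uniform on $M$.

\medskip
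(a) We first show that
\begin{equation}\label{r}
r_t=o(t),\qquad
\int_M\varphi\,r_t\,\dd x
=\frac{t^2}2\Lambda(h,\varphi)+at^2\int_M\varphi\,Dh\,\dd x+o(t^2).
\end{equation}
For $a=0$ this is Proposition \ref{P1}. For $a>0$, let $g=\e^{af}\in1+\NN$.
Then $Lg=agh$, so $w:=(P_tg-g)/g=ath+o(t)$ by \eqref{e1}. Since
$ar_t=\log(1+w)-ath$ and $\log(1+w)=w-w^2/2+O(|w|^3)$,
\[
r_t=\frac{P_tg-g-tLg}{ag}-\frac{at^2}2h^2+o(t^2).
\]
In particular $r_t=o(t)$. Apply \eqref{e2} with $\psi=\varphi/(ag)\in\NN$. As
$L(gh)=g\,(Lh+2aDh+ah^2)$ and $N(gh)=g\,Nh$, we have
\[
\Lambda(Lg,\psi)=\Lambda(gh,\varphi/g)
=\Lambda(h,\varphi)+\int_M\varphi\,(2aDh+ah^2)\,\dd x .
\]
The terms in $h^2$ cancel, and \eqref{r} follows.

\medskip
(b) We now compose $u_t^a-f/2=(f/2+th)+r_t$ with $\Phi_s$, where
\[
s=2a\tau=2at-2aKt^2+O(t^3).
\]
The functions $(\varphi\circ\Phi_{-s})\operatorname{Jac}\Phi_{-s}$ are
supported in a fixed compact set and equal $\varphi+O(t)$. Since $r_t=o(t)$, a
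change of variables gives
\begin{equation}\label{r2}
\int_M\varphi\cdot r_t\circ\Phi_s\,\dd x=\int_M\varphi\,r_t\,\dd x+o(t^2).
\end{equation}
For the other summand, Taylor's formula along the flow gives
\begin{align*}
\Big(\frac f2+th\Big)\circ\Phi_s
&=\frac f2-\frac s2\Gamma+\frac{s^2}4D\Gamma+th-ts\,Dh+O(t^3)\\
&=\frac f2+tLf+at^2\,(K\Gamma+aD\Gamma-2Dh)+O(t^3).
\end{align*}
Integrate this against $\varphi$, add \eqref{r2}, and use \eqref{r}. Because
$aD\Gamma-Dh=-DLf$, the terms quadratic in $a$ disappear:
\begin{equation}\label{I}
\begin{split}
I_a(t)={}&\int_M\varphi\Big(\frac f2+tLf\Big)\dd x
 +\frac{t^2}2\Lambda(Lf,\varphi)\\
&+at^2\Big\{\frac12\Lambda(\Gamma,\varphi)
 +\int_M\varphi\,(K\Gamma-DLf)\,\dd x\Big\}+o(t^2).
\end{split}
\end{equation}
The first line on the right does not depend on $a$, so it remains to identify
the braces with $B(f,\varphi)$. On $M$, Bochner's formula reads
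\[
\tfrac12L\Gamma-DLf=|\Hess_f|^2+\Ric_Z(\nabla f,\nabla f).
\]
On $\partial M$, differentiating $\ip N{\nabla f}=0$ in the tangent direction
$\nabla f$ gives
\[
\tfrac12N\Gamma=\Hess_f(N,\nabla f)=-\ip{\nabla_{\nabla f}N}{\nabla f}
=\II(\nabla f,\nabla f).
\]
By the definition of $\Lambda$, the braces in \eqref{I} therefore equal
$B(f,\varphi)$. \qed

\end{document}
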